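\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf p}
\newcommand{\St}{\mathbf S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tw}{\mathfrak t}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}:}

\title[Rigidity of Plateau surfaces without a cell structure]{Rigidity of Minimal Plateau Surfaces\\ without a Cell Structure}
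\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a minimal surface with soap film singularities which spans two congruent coaxial circles is a pair of disks, a piece of a catenoid or a piece of a $Y$-catenoid. We also classify such surfaces with two regular ends whose complement has more than one unbounded component. Bernstein and Maggi obtained these conclusions under an orientability condition imposed at every point. In place of moving planes we use two opposite sharp inequalities for the vertical projection of the surface.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Schoen \cite{Sch} proved that the catenoid is the only connected minimal surface bounded by two coaxial circles, and the only connected complete one with two regular ends. Soap films may also contain triple junctions and tetrahedral points, and then there is a further example, the $Y$-catenoid. Bernstein and Maggi \cite{BM} showed that nothing else occurs, for congruent circles and for two ends, provided that the film defines a \emph{cell structure}. Roughly, this means that no sheet of the film has the same region of space on both of its sides. They asked whether this condition is needed.

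\medskip

We show that it is not needed in the interior of the film. It suffices that the film span its boundary in the usual sense of linking numbers or, in the complete case, that it separate space at infinity. Membranes across handles, partitions between necks, and mixtures of open and closed necks are all allowed by our hypotheses and are excluded by the proof.

\medskip

Section \ref{sec plateau} recalls the objects involved, Section \ref{sec results} states the theorems, and Section \ref{sec method} describes the method and its sources.

\subsection{Plateau surfaces}\label{sec plateau}
We write $x=(y,z)\in\R^2\times\R$ and $\pp(x)=y$. Let $\DD_r\subset\R^2$ and $B_r\subset\R^3$ be the open disk and ball of radius $r$ about the origin, and let $e_r=y/|y|$. The symbol $|\cdot|$ also denotes area.

Let $Y$ be the union of three half-planes meeting at $120^\circ$ along a line, its spine, and let $T$ be the cone over the edges of a regular tetrahedron. Following \cite{BM}, a closed set $\Sigma\subset\R^3$ is a {\bf minimal Plateau surface} if two conditions hold. First, near each $p\in\Sigma$ some $C^{1,\alpha}$ diffeomorphism, with orthogonal differential at $p$, takes $\Sigma$ to a plane, a half-plane, $Y$ or $T$. Second, the part modeled on planes has zero mean curvature. The components of that part are the {\bf faces}. The points modeled on half-planes form $\pa\Sigma$, and those modeled on $Y$ or $T$ are {\bf singular}. By Taylor's theorem \cite{T76}, this is the interior structure of area minimizing soap films. The basic examples are
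\[
\Cat=\{|y|=\cosh z\},\qquad
\Cat_Y=\{|y|=\cosh(|z|+\tfrac12\log3)\}\cup\big(\DD_{2/\sqrt3}\times\{0\}\big).
\]
The surface has {\bf two regular ends} if, outside a compact set, it consists of two pieces, each of which is a rotated graph over the exterior of a disk of a function
\[
a\log|y|+b+\mathbf c\cdot y/|y|^2+w(y),\qquad |w|+|y||\nabla w|=O(|y|^{-2}).
\]
It defines a {\bf cell structure} in an open set $U$ if $\pa\Sigma\subset\pa U$ and $U\setminus\Sigma$ has finitely many components, each meeting all sufficiently small balls about any given point of $\Sigma\cap U$ in a connected set.

\subsection{Main results}\label{sec results}
Fix $R,h>0$ and let $\Gamma^\pm=\{|y|=R,\ z=\pm h\}$. The following is the spanning condition of Harrison and Pugh \cite{HP}.

\begin{defn}
A set {\bf spans} $\Gamma^+\cup\Gamma^-$ if it meets every closed curve in the complement of the circles which has linking number $\pm1$ with one of them and $0$ with the other.
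\end{defn}

\begin{thm}\label{thm slab}
Let $\Sigma$ be a compact minimal Plateau surface with $\pa\Sigma=\Gamma^+\cup\Gamma^-$ which spans its boundary. Then $\Sigma$ is a pair of flat disks, or the part in $\{|z|\le h\}$ of a dilation of $\Cat$ or of $\Cat_Y$.
\end{thm}

\begin{thm}\label{thm global}
Let $\Sigma$ be a minimal Plateau surface without boundary and with two regular ends. If $\R^3\setminus\Sigma$ has at least two unbounded components, then, up to a rigid motion and a dilation, $\Sigma$ is a pair of parallel planes, $\Cat$ or $\Cat_Y$.
\end{thm}

These theorems contain the rigidity statement for circles in \cite[Theorem 1.2]{BM}, and all of \cite[Theorem 1.4]{BM}. Indeed, a cell structure puts the two sides of every face in different components. For a complete surface, apply this to one end. For a compact surface with a cell structure in $\{|z|<h\}$, apply it to the faces along $\Gamma^\pm$. A curve in the complement of $\Sigma$ which enters the slab through one of the two flat disks must then leave it through one of them, so its two linking numbers agree.

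For spanning films and congruent coaxial circles, Theorem \ref{thm slab} answers Questions 5.2 and 5.5 of \cite{BM}. We do not treat films that fail to span, circles of different radii, or the other convex curves allowed in \cite[Theorem 1.2]{BM}; see Section \ref{sec questions}.

Among related results, Haslhofer, Hershkovits and White \cite{HHW} extended Schoen's theorems to a class of varifolds for which smoothness is part of the conclusion. Bi \cite{Bi} classified smooth minimal surfaces with density two at infinity. Both works use moving planes. Matinpour \cite{Mat} studied the rigidity of $Y$-singular surfaces under an assumption on the Morse index.

\subsection{The method}\label{sec method}
Without a cell structure, a moving plane can be stopped by a triple junction with two sheets going up and one going down, and no symmetry follows. We argue differently. Let $E_k$ be the set of $y$ over which $\Sigma$ has exactly $k$ points, and put
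\begin{equation}\label{def m}
\mm=|E_0|+\tfrac34|E_1|.
\end{equation}
Both $\Cat$ and $\Cat_Y$ have $\mm=\pi$. For a surface whose ends grow like $\pm a\log|y|$ we prove that $\mm\ge\pi a^2$ and that $\mm\le\pi a^2$, and we then analyze equality. There are corresponding inequalities for two circles.

The lower bound comes from the horizontal stress of $\Sigma$, a divergence-free positive tensor field in the plane to which every sheet contributes a matrix of determinant one. The estimate we use for such fields is the planar case of an inequality of Serre \cite{Se}.

The upper bound is modeled on the proof by Eichmair and Koerber \cite{EK} of the extrinsic Penrose inequality; see also \cite{CLi}. From them we take the idea of sweeping a mean convex region by energy minimizing capillary surfaces of contact angle $t$, along which $\sin^2t$ times the area is monotone. Their argument uses the Gauss--Bonnet theorem and the isoperimetric inequality, and needs an unbounded region. In our compact problem the capillary surfaces run into the wire. We therefore use a different test function, the square root of Weinberger's $P$-function \cite{W} for the torsion problem on the capillary surface. It satisfies a pointwise inequality, which allows us to estimate the effect of the wire sharply. The triple junctions are handled by letting the contact angle depend on position, a device familiar from scalar curvature comparison \cite{Li,KY}. Corners are rounded in a way similar to Brendle's smoothing of polytopes \cite{Br}.

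\subsection{Organization of the paper}
Section \ref{sec lower} contains the lower bound for $\mm$ and its equality case. Section \ref{sec cap} proves an inequality for capillary surfaces in a smooth container, and Section \ref{sec cont} fits such containers into the complement of $\Sigma$. Theorems \ref{thm slab} and \ref{thm global} are proved in Sections \ref{sec slab} and \ref{sec global}. Open questions are listed in Section \ref{sec questions}, and Appendix \ref{app} carries out the rounding of corners.

\section{The vertical projection of a minimal Plateau surface}\label{sec lower}

We call the settings of Theorems \ref{thm slab} and \ref{thm global} the \emph{compact case} and the \emph{complete case}. The spanning and separation hypotheses are not used in this section.

\subsection{Normalizations}\label{sec norm}
Faces are real analytic, and they are smooth up to $\Gamma^\pm$ and up to the curves of $Y$-points \cite{KNS}. If $\eta$ is the outer conormal, then by \cite[(2.2)]{BM}
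\begin{equation}\label{first var}
\int_\Sigma\Div^\Sigma X=\int_{\pa\Sigma}X\cdot\eta\qquad\mbox{for all }X\in C^1_c(\R^3;\R^3).
\end{equation}

\begin{lem}\label{lem angle}
In the compact case, if $\Sigma$ is not a pair of disks, then $\Sigma\setminus\pa\Sigma\subset\DD_R\times(-h,h)$. Along $\Gamma^\pm$ we have $\eta=\cos\alpha^\pm e_r\pm\sin\alpha^\pm e_3$, where
\begin{equation}\label{angle bound}
0<\alpha^\pm<\arctan(R/h).
\end{equation}
\end{lem}

\begin{proof}
Neither $Y$ nor $T$ lies in a half-space, so $z$ has no local extremum at a singular point. If $z$ attains its maximum or minimum off $\pa\Sigma$, it does so on a horizontal face with no singular points in its closure. This face is one of the two disks, and the same reasoning shows that the rest of $\Sigma$ is the other disk. Hence $|z|<h$ off $\pa\Sigma$, and $\sin\alpha^\pm>0$ by the Hopf lemma.

On a face with unit normal $\nu$, the function $q=|y|^2-z^2$ satisfies $\Delta q=4(\nu\cdot e_3)^2\ge0$, and it is not locally constant. Taking $X=(q-R^2+h^2)_+^2\nabla q$ in \eqref{first var} gives $q\le R^2-h^2$ on $\Sigma$. Thus $|y|<R$ off $\pa\Sigma$, and the Hopf lemma gives $R\cos\alpha^\pm-h\sin\alpha^\pm>0$.
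\end{proof}

From now on we discard the pair of disks. Over a neighborhood of $\pa\DD_R$, $\Sigma$ then consists of two graphs $u_+>u_-$. We let $c^\pm\in(0,1)$ be the mean value of $\cos\alpha^\pm$ on $\Gamma^\pm$, and let $\FF=\int_{\Gamma^+}\sin\alpha^+$ be the vertical flux.

In the complete case the two ends are parallel, since otherwise they would cross. By \eqref{first var} their logarithmic growth rates are opposite. After a rigid motion they are graphs $u_+>u_-$ with
\begin{equation}\label{ends}
u_\pm=\pm(a\log|y|+b_0)+O(|y|^{-1}),\qquad\nabla u_\pm=\pm a\,y/|y|^2+O(|y|^{-2}),\qquad a\ge0.
\end{equation}
If $a=0$, integrating $\Div^\Sigma(ze_3)=|\nabla^\Sigma z|^2$ over large cylinders shows that all faces are horizontal, so $\Sigma$ is a pair of planes. We therefore assume that $a>0$, and we put $\FF=2\pi a$.

The {\bf base} is $\DD_R$ in the compact case and $\R^2$ in the complete case. A point of the base is {\bf generic} if it is not the projection of a singular point or of a point with vertical tangent plane. By Sard's theorem the generic points form an open set of full measure. On this set $N(y)=\#(\Sigma\cap\pp^{-1}(y))$ is finite and locally constant. We let $E_k$ be the set of generic points with $N=k$, and define $\mm$ by \eqref{def m}.

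We will use the following fact twice. Near a $Y$-point $p$ with non-vertical spine, two of the three sheets together form a Lipschitz graph over a neighborhood of $\pp(p)$. If one sheet is vertical at $p$, the other two do so.

\subsection{The lower bound}

\begin{prop}\label{prop lower}
In the compact and complete cases respectively,
\begin{equation}\label{lower}
\mm\ge\pi R^2\Big(1-\Big(\frac{c^++c^-}2\Big)^2\Big),\qquad\quad\mm\ge\pi a^2.
\end{equation}
If equality holds, then $N\le2$ at generic points, no face lies in a vertical plane, and $u_-=-u_+$ near $\pa\DD_R$, respectively near infinity.
\end{prop}

\begin{proof}
Let $\nu'=\pp(\nu)$, and let $\St$ be the push-forward under $\pp$ of the matrix-valued measure $(I-\nu'\otimes\nu')\,\mathcal H^2\llcorner\Sigma$. It is symmetric and nonnegative. By \eqref{first var}, applied to horizontal fields that do not depend on $z$ near $\Sigma$, it is divergence free in the base. A sheet $z=u(y)$ contributes the density
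\[
\St[u]=\sqrt{1+|\nabla u|^2}\,\Big(I-\frac{\nabla u\otimes\nabla u}{1+|\nabla u|^2}\Big),\qquad\det\St[u]=1.
\]
By Minkowski's determinant inequality, the density $\St^a$ of the absolutely continuous part of $\St$ satisfies
\begin{equation}\label{mink}
\det\St^a\ge N^2\ge4-4\cdot1_{E_0}-3\cdot1_{E_1}.
\end{equation}
The first inequality is strict unless all sheets contribute the same matrix.

Let $\St_\eps$ be a standard mollification of $\St$. Being divergence free, it is the cofactor matrix of the differential of a planar map $Z$. The integral of $\det\St_\eps$ over $\DD_r$ is the signed area enclosed by the curve $Z|_{\pa\DD_r}$, whose speed is $|\St_\eps e_r|$. Take $r$ so large that $\Sigma$ consists of the two graphs $u_\pm$ over a neighborhood of $\pa\DD_r$ and outside it. The isoperimetric inequality and Fatou's lemma give
\begin{equation}\label{serre}
\int_{\DD_r}\det\St^a\le\liminf_{\eps\to0}\int_{\DD_r}\det\St_\eps\le\frac1{4\pi}\Big(\int_{\pa\DD_r}|\St e_r|\Big)^2.
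\end{equation}
In the compact case, $\St e_r\to(\cos\alpha^++\cos\alpha^-)e_r$ as $r\to R$. In the complete case, \eqref{ends} gives $\St e_r=(2-a^2r^{-2})e_r+O(r^{-3})$, so the last term in \eqref{serre} is $4\pi r^2-4\pi a^2+O(1/r)$. Together with \eqref{mink}, this proves \eqref{lower}.

Suppose that equality holds. Then \eqref{mink} is an equality almost everywhere, so $N\le2$ and $\St[u_+]=\St[u_-]$. The latter means that $\nabla u_-=\pm\nabla u_+$. The radial derivatives have opposite signs, so $u_++u_-$ is constant, and hence zero.

Finally, suppose that some face is vertical. It is a bounded planar region, so its boundary contains a $Y$-point with non-vertical spine. The other two sheets at this point form a Lipschitz graph. Hence, near some segment $\sigma$ with unit tangent $e$,
\[
\St\ge c\,I\,dy+c\,e\otimes e\,\mathcal H^1\llcorner\sigma\qquad\mbox{for some }c>0.
\]
Then $\det\St_\eps$ has integral at least $c^2\mathcal H^1(\sigma)$ over the $\eps$-neighborhood of $\sigma$. Applying Fatou's lemma away from $\sigma$, we may add this amount to the left side of \eqref{serre}. This contradicts equality in \eqref{lower}.
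\end{proof}

\subsection{The case of equality}

\begin{prop}\label{prop rigid}
If equality holds in \eqref{lower} and $\FF^2\le4\pi\mm$, then $\Sigma$ is a dilation of $\Cat$ or of $\Cat_Y$, cut off at $|z|=h$ in the compact case and translated horizontally in the complete case.
\end{prop}

\begin{proof}
Write $p'$ for the mirror image of $p$ in $\{z=0\}$.

\step{one} We show that $\Sigma\cap\{|z|>s\}$ is symmetric, regular and nowhere vertical for every $s>0$. By Proposition \ref{prop lower} this holds for $s$ close to $h$, respectively for $s$ large. Suppose that the infimum $s_0$ of such $s$ is positive. The set $\Sigma\cap\{|z|=s_0\}$ is compact. Let $p$ be one of its points, say with $z(p)=s_0$.

Suppose that $p$ is singular. No singular curve rises above $p$, so $p$ is a $Y$-point with horizontal spine. One sheet rises transversally above the level $s_0$, so $p'\in\Sigma$. Two sheets at $p$ cover a neighborhood of $\pp(p)$. The projection of the third has positive area in every such neighborhood, because no face is vertical. If $p'$ is singular (hence also a $Y$-point with horizontal spine), or regular with non-vertical tangent plane, then $\Sigma$ near $p'$ covers a neighborhood of $\pp(p)$ once more. Otherwise the rising sheet is vertical at $p$. It is then the third sheet, and its part above $s_0$ has the same projection as its mirror image. In all cases $N\ge3$ on a set of positive measure, which is impossible.

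So there are no singular points at the levels $\pm s_0$. If $z$ had a local maximum at $p$, the face of $p$ would be horizontal and would have no boundary. Hence $p$ is a limit of higher points, and by analyticity $\Sigma$ near $p$ is the mirror image of $\Sigma$ near $p'$.

If the tangent plane at $p$ is vertical, write $\Sigma$ locally as $y_1=\phi(y_2,z)$ after a rotation. The function $\phi_z$ solves a linear elliptic equation, vanishes at $p$, and does not vanish for $z>s_0$. By the Hopf lemma $\phi_{zz}\ne0$ at $p$. Thus $\pp$ has a fold at both $p$ and $p'$, and $N\ge4$ on an open set, which is again impossible.

By compactness the property now extends below $s_0$, a contradiction.

\step{two} Since $N\le2$, the set $\Sigma\cap\{z>0\}$ is the graph of a function $u>0$ over an open set $A$. By symmetry, each point of $\Sigma\cap\{z=0\}$ is of one of three types:
\begin{itemize}
\item a regular point near which $\Sigma$ lies in $\{z=0\}$;
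\item a regular point with vertical tangent plane;
\item a $Y$-point with one sheet in $\{z=0\}$ and the other two of slope $\pm\pi/3$.
\end{itemize}
The points of the last two types form finitely many disjoint smooth closed curves, and $A$ lies on one side of each. By the maximum principle no component of $A$ is compactly contained in the base. Therefore $A$ is connected, and the curves bound domains $G_j$ with disjoint closures.

Let $\theta_j\in\{\pi/2,\pi/3\}$ be the slope angle of the graph along $\pa G_j$. The part of $\Sigma$ over $G_j$ is open and closed in $G_j\times\{0\}$. So $G_j\subset E_0$ if $\theta_j=\pi/2$, and $G_j\subset E_1$ if $\theta_j=\pi/3$. Hence $\mm=\sum_j\sin^2\theta_j|G_j|$. By the divergence theorem and the isoperimetric inequality,
\[
\FF=\sum_j\sin\theta_j\,\mathcal H^1(\pa G_j)\ge2\sqrt\pi\sum_j\sin\theta_j|G_j|^{1/2}\ge2\sqrt{\pi\mm}.
\]
Both inequalities must be equalities, and $\FF>0$. So there is exactly one $G_j$, and it is a round disk. Along its boundary the graph has the Cauchy data of a catenoid. Uniqueness in Bj\"orling's problem and analytic continuation complete the proof.
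\end{proof}

\section{An inequality for capillary surfaces}\label{sec cap}

This section does not involve $\Sigma$. We first construct the test function, and then state and prove the inequality.

\subsection{The test function}

\begin{lem}\label{lem torsion}
Let $D\subset\R^3$ be a smooth compact minimal surface with outer conormal $\eta$ and Jacobi operator $\LL=\Delta+|A_D|^2$, and let $k_g$ be the geodesic curvature of $\pa D$. Let $v$ solve $\Delta v=-1$ in $D$ with $v=0$ on $\pa D$. Then $\chi=(|\nabla v|^2+v)^{1/2}$ is positive, and
\[
\LL\chi\ge0\mbox{ in }D,\qquad\pa_\eta\chi+k_g\chi=\tfrac12\mbox{ on }\pa D,\qquad\int_{\pa D}\chi=|D|.
\]
Consequently, every $f\ge0$ with $\LL f=0$ satisfies
\begin{equation}\label{key}
\int_{\pa D}\chi\,(\pa_\eta f+k_gf)\le\frac12\int_{\pa D}f.
\end{equation}
\end{lem}

\begin{proof}
Positivity follows from the maximum principle and the Hopf lemma. Let $P=\chi^2$, let $Q$ be the trace-free part of $\nabla^2v$, and let $K_D=-|A_D|^2/2$ be the Gauss curvature. Then $\nabla P=2Q\nabla v$, so $|\nabla P|^2=2|Q|^2|\nabla v|^2\le2|Q|^2P$. Bochner's formula gives $\Delta P=2|Q|^2+2K_D|\nabla v|^2\ge2|Q|^2+2K_DP$. Hence
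\[
\Delta\chi=\frac{\Delta P}{2\chi}-\frac{|\nabla P|^2}{4\chi^3}\ge K_D\chi\ge-|A_D|^2\chi.
\]
On $\pa D$ we have $\chi=-v_\eta$, which gives $\int_{\pa D}\chi=|D|$. There we also have $v_{\eta\eta}+k_gv_\eta=-1$, so $\pa_\eta P=v_\eta(2v_{\eta\eta}+1)=\chi(1-2k_g\chi)$. Finally, \eqref{key} follows from Green's identity.
\end{proof}

\subsection{The inequality}
Let $M\subset\R^3$ be a bounded open set with smooth boundary $S$. Let $n$ be the inner unit normal, $A_S$ the second fundamental form and $H=\tr A_S$, with $H>0$ for balls. Let $\gamma=\arccos(n\cdot e_3)$ be the slope of $S$. Fix $0<t_1<\beta<\pi/2$, heights $\zeta_-<\zeta_0<\zeta_1$, a union $K$ of components of $\overline M\cap\{z\ge\zeta_0\}$, and a function $\psi\in C^\infty(S)$. Put $S_K=S\cap K\cap\{z\le\zeta_1\}$. We assume the following.
\begin{enumerate}
\item[(H1)] There is $\Psi\in C^\infty(\overline M)$ with $\Psi\ge0$, $\Psi=0$ on $S$, and $\tr_\Pi\nabla^2\Psi\le-1$ for every plane $\Pi$. In particular $H>0$.
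\item[(H2)] On $S\setminus K$ we have $-\beta\le\psi\le0$ and $|\nabla\psi|<H$. On $S\cap K$ we have $\psi\ge0$, with $\psi=0$ near the level $\zeta_0$.
\item[(H3)] There is a continuous nonincreasing $b:[\zeta_0,\zeta_1]\to(0,\infty)$ with $b(\zeta_1)<t_1$ and $\gamma\le b(z)+\psi<\pi$ on $S_K$.
\item[(H4)] $\gamma>\pi/2$ on the set $S\cap\{z=\zeta_-\}$, which may be empty.
\end{enumerate}
Define $e=2|\nabla\Psi|\,(|\nabla\psi|-H)_+$ on $S$. For $c\in(0,1]$, define
\[
\Lambda(t)=\sin^2t+(\cos t-c)_+^2.
\]

\begin{prop}\label{prop cap}
There is an open set $W\subset M$ which contains $M\cap\{z<\zeta_-\}$ and whose closure misses $K\cap\{z\ge\zeta_1\}$, with the following property. Its boundary consists of a smooth compact surface $D=\overline{M\cap\pa W}$ and a relatively open set $\Om\subset S$, and
\begin{equation}\label{cap ineq}
\begin{split}
|D|+\sin^2\beta\,\big|\{\psi=-\beta\}\setminus\Om\big|\le{}&\Lambda(t_1)\,|K\cap\{z=\zeta_1\}|+3\,|S_K\cap\{\psi>0\}|\\
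&+c\int_{S_K}e\,\max_{0\le t\le b(z)}\big(\sin t\,\sin(t+\psi)\big).
\end{split}
\end{equation}
\end{prop}

The proof uses the energy
\[
J_\theta(W)=P(W;M)-\int_{S\cap\pa^*W}\cos\theta,\qquad\theta\in C^\infty(S;(0,\pi)),
\]
on sets of finite perimeter $W\subset M$. It is lower semicontinuous and submodular; see \cite[Chapters 16 and 19]{Mag} for background. We need the regularity theorem of Taylor \cite{T77}, in the form given by De Philippis and Maggi \cite[Corollary 1.4 and Theorem 1.10]{DPM}, together with elliptic regularity. It says the following. \emph{If $W$ minimizes $J_\theta$ under perturbations supported near any given point of its interface, then the closure of the interface is a smooth minimal surface with boundary on $S$. Its normal $\nu$, pointing out of $W$, satisfies $\nu\cdot n=\cos\theta$ along the boundary.}

We also need a comparison principle. Let $(O_s)_{0\le s\le\eps}$ be an increasing family of subsets of $M$ whose relative boundaries foliate $O_\eps\setminus O_0$ smoothly, with outer unit normal $\xi$. Suppose that $\Div\xi<0$ in the interior of the foliated region, and that $\xi\cdot n\le\cos\theta$ on its part of $S$. If $W\supset O_0$, the divergence theorem on $O_\eps\setminus W$ gives
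\begin{equation}\label{barrier}
J_\theta(W\cup O_\eps)\le J_\theta(W)+\int_{O_\eps\setminus W}\Div\xi.
\end{equation}
So a minimizer which contains $O_0$ also contains $O_\eps$, provided that $W\cup O_\eps$ is a competitor. We call $O_0$ a {\bf barrier} for $\theta$ if both inequalities hold strictly along its relative boundary. A barrier is always the first member of such a family.

\begin{proof}[Proof of Proposition \ref{prop cap}]
We will minimize with contact angle $t+\psi$ as $t$ decreases from $\pi/2$ to $t_1$. The first two steps keep the contact line away from the places where this angle degenerates.

\step{one} \emph{Barriers.} Let $x_0$ belong to the compact set $Z=\{\psi\le-t_1/2\}$, which misses $K$. Choose Cartesian coordinates $(w,w_3)$ centered at $x_0$ in which $M$ is locally $\{w_3>g(w)\}$, with $\nabla g(0)=0$ and $\nabla\psi(x_0)=(\mu,0)$, $\mu\ge0$. By (H2) there is $\kappa>0$ with $\mu+2\kappa<H(x_0)=\Delta g(0)$. Put
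\[
q(w)=\tfrac12\big((\mu+\kappa)w_1^2+\kappa w_2^2\big),\qquad O(x_0)=\{g<w_3<g+s-q\},
\]
with $s>0$ so small that the closure of $O(x_0)$ misses $K$. The upper boundary of this lens has $\Div\xi<0$, because $\Delta q<\Delta g(0)$. Along its rim, the angle between $\xi$ and $n$ is $|\nabla q|+O(|w|^2)$. Also $|\nabla q|\ge\mu|w_1|+c_0|w|$ with $c_0>0$. So for small $s$ there is $\delta(x_0)>0$ such that this angle exceeds $|\psi-\psi(x_0)|+2\delta(x_0)$ on the rim.

Choose finitely many points $x_j\in Z$, with lenses $O_j$ and numbers $\delta_j$, such that each $x\in Z$ lies in the open base of some $O_j$ with $|\psi(x)-\psi(x_j)|<\delta_j$. Fix $\delta>0$ smaller than all of $\delta_j$, $t_1/2$, $\pi/2-\beta$ and $\pi-\max_{S_K}(b+\psi)$. Let $\mathcal T:\R\to(0,\pi)$ be smooth and nondecreasing, with $\mathcal T(s)=s$ on $[\delta,\pi-\delta]$ and $\mathcal T(s)\ge s$ for $s\le\delta$. For $t\in[t_1,\pi/2]$ put
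\[
\theta_t=\mathcal T(t+\psi),\qquad J_t=J_{\theta_t}.
\]
Then $O_j$ is a barrier for $\theta_t$ whenever $t+\psi(x_j)\le2\delta_j$. By (H4), for small $\kappa>0$ the set $O_-=M\cap\{z-\kappa|y|^2<\zeta_-\}$ is a barrier for every $\theta_t$, and its closure misses $K$.

\step{two} \emph{The minimizers.} Call $W$ admissible at time $t$ if it contains $O_-$, contains each $O_j$ with $t+\psi(x_j)\le2\delta_j$, and misses $K\cap\{z>\zeta_1\}$. Let $W_t$ be an admissible minimizer of $J_t$ of least volume.

By \eqref{barrier}, $W_t$ contains a neighborhood in $M$ of each barrier that it is required to contain. Next, suppose that $t\ge b(\zeta)$ for some $\zeta\in[\zeta_0,\zeta_1]$. By (H3), $\theta_t\ge\gamma$ on $S_K\cap\{z\ge\zeta\}$. The divergence theorem for $e_3$ then shows that removing $K\cap\{z>\zeta\}$ from $W_t$ does not increase $J_t$. So $W_t$ misses this set. It follows that
\begin{equation}\label{confine}
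t\le b(z)\qquad\mbox{on }\overline{W_t}\cap K\cap\{z>\zeta_0\}.
\end{equation}
As $b(\zeta_1)<t_1$, none of the constraints is active. Thus $D_t=\overline{M\cap\pa W_t}$ is a smooth compact minimal surface, possibly empty, with contact angle $\theta_t$. Let $\Om_t\subset S$ be the open set wetted by $W_t$. By the choice of the lenses and by \eqref{confine},
\begin{equation}\label{range}
\{t+\psi\le\delta\}\subset\Om_t,\qquad t+\psi<\pi-\delta\mbox{ on }\overline{\Om_t}.
\end{equation}
In particular $\theta_s=s+\psi$ near $\pa D_t$ for $s$ near $t$.

Let $s<t$. Since $\cos\theta_s\ge\cos\theta_t$, submodularity gives
\[
J_t(W_t\cap W_s)+J_s(W_t\cup W_s)\le J_t(W_t)+J_s(W_s).
\]
So $W_t\cap W_s$ minimizes $J_t$, and hence $W_t\subset W_s$. Since $W_s$ is admissible at time $t$,
\begin{equation}\label{area growth}
|D_s|\ge|D_t|+\int_{\Om_s\setminus\Om_t}\cos\theta_t.
\end{equation}

\step{three} \emph{The wetted region grows at a definite rate.} We claim that for $t\in(t_1,\pi/2]$,
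\begin{equation}\label{speed}
\liminf_{\eps\to0^+}\frac1\eps\int_{\Om_{t-\eps}\setminus\Om_t}(1+e)\sin\theta_t\ge2|D_t|.
\end{equation}
Write $\theta=\theta_t$. Along $\pa D_t$, let $\tau$ be a unit tangent, and let $\bar\eta=\cos\theta\,\eta+\sin\theta\,\nu$ be the outer conormal of $\Om_t$. Then $n=\cos\theta\,\nu-\sin\theta\,\eta$.

Given a smooth $f>0$ on $D_t$, flow $W_t$ by a vector field which is tangent to $S$, has normal component $f$ on $D_t$, and equals $f\bar\eta/\sin\theta$ on $\pa D_t$. Call the resulting sets $O_s$, and denote $s$-derivatives at $s=0$ by a prime. We have $(\Div\xi)'=-\LL f$. On $\pa D_t$ we have $\nu'=-\nabla f+f\cot\theta\,\nabla_\eta\nu$, and so
\[
(\nu\cdot n)'=\sin\theta\,\pa_\eta f-f\cos\theta\,\nabla_\eta\nu\cdot\eta-fA_S(\bar\eta,\bar\eta).
\]
Since $D_t$ is minimal, $A_S(\tau,\tau)=\cos\theta\,\nabla_\eta\nu\cdot\eta+k_g\sin\theta$. Therefore $(\nu\cdot n)'=\sin\theta\,(\pa_\eta f+k_gf)-Hf$. It follows that $t+\psi$ minus the contact angle of $O_s$ has derivative
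\[
\BB f=\pa_\eta f+k_gf+\frac{\pa_{\bar\eta}\psi-H}{\sin\theta}\,f.
\]
Suppose that $\LL f>0$ and $\BB f<1$. For small $\eps$, the family $(O_s)_{0\le s\le\eps}$ then satisfies the hypotheses of \eqref{barrier} for $\theta_{t-\eps}$, so $O_\eps\subset W_{t-\eps}$. The contact line of $O_s$ moves with speed $f/\sin\theta$. Hence the left side of \eqref{speed} is at least $\int_{\pa D_t}(1+e)f$.

It remains to choose $f$ on each component $D$ of $D_t$. Let $\lambda_1$ be the first eigenvalue of $-\LL$ with boundary condition $\BB=0$, and let $f_1>0$ be an eigenfunction.

If $\lambda_1<0$, take an arbitrarily large multiple of $f_1$. If $\lambda_1=0$, the Fredholm alternative gives $f_2$ with $\BB f_2=\frac12$ and $\LL f_2$ a positive constant, and we add to $f_2$ an arbitrarily large multiple of $f_1$. In both cases $\int_{\pa D}f$ is as large as we please.

If $\lambda_1>0$, the solution of $\LL f=0$, $\BB f=1$ is positive. It is the limit as $\kappa\to0^+$ of the solutions of $\LL f=\kappa$, $\BB f=1-\kappa$, so it may be used in the lower bound. Let $v$ and $\chi$ be as in Lemma \ref{lem torsion}. By (H1), $\Delta_D\Psi\le-1$, so $v\le\Psi$. Thus $\chi\le|\nabla\Psi|\sin\theta$ on $\pa D$. Now \eqref{key} gives
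\[
|D|=\int_{\pa D}\chi\,\BB f\le\int_{\pa D}\Big(\frac12+\frac{\chi}{\sin\theta}(|\nabla\psi|-H)_+\Big)f\le\frac12\int_{\pa D}(1+e)f.
\]
This proves \eqref{speed}.

\step{four} \emph{Integration.} Take $W=W_{\pi/2}$, $D=D_{\pi/2}$ and $\Om=\Om_{\pi/2}$. On $X=\Om_{t_1}\setminus\Om$ define the wetting time $\tw(x)=\sup\{t:x\in\Om_t\}$. By \eqref{range}, the angle $\theta(x)=\theta_{\tw(x)}(x)$ equals $\tw+\psi$. Also by \eqref{range}, the set $\{\psi=-\beta\}\setminus\Om$ lies in $X$, and $\tw>\beta$ on it.

Summing \eqref{area growth} over fine partitions gives
\[
|D_t|\ge m(t):=|D|+\int_{\Om_t\setminus\Om}\cos\theta.
\]
By \eqref{speed} and Lebesgue's differentiation theorem, the push-forward under $\tw$ of the measure $(1+e)\sin\theta\,d\mathcal H^2$ on $X$ dominates $2|D_t|\,dt$. Now $\Lambda'(t)=2\sin t\,\min(\cos t,c)\ge0$ and $\Lambda(\pi/2)=1$. By Fubini's theorem,
\begin{align*}
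|D|+\int_X\Lambda(\tw)\cos\theta&=\Lambda(t_1)m(t_1)+\int_{t_1}^{\pi/2}\Lambda'(t)m(t)\,dt\\
&\le\Lambda(t_1)|D_{t_1}|+\frac12\int_X\Lambda'(\tw)(1+e)\sin\theta.
\end{align*}

Consider $I=\Lambda(\tw)\cos\theta-\frac12\Lambda'(\tw)\sin\theta$. Where $\psi\le0$ we have $\theta\le\tw\le\pi/2$, and so $I\ge\sin\tw\,\sin(-\psi)\ge0$. In particular $I\ge\sin^2\beta$ where $\psi=-\beta$. Where $\psi>0$ we have $I\ge-2$.

On $X$, the function $e$ vanishes outside $S_K\cap\{z>\zeta_0\}$. On that set $\frac12\Lambda'(\tw)\le c\sin\tw$, and $\tw\le b(z)$ by \eqref{confine}. Finally, comparing $W_{t_1}$ with $M\setminus(K\cap\{z>\zeta_1\})$ gives
\[
|D_{t_1}|\le|K\cap\{z=\zeta_1\}|+|S_K\cap\{\psi>0\}|.
\]
These estimates together yield \eqref{cap ineq}.
\end{proof}

\section{Containers in the complement of a Plateau surface}\label{sec cont}

We return to the setting of Section \ref{sec norm}. In the compact case put $\varrho_0=\sqrt{R^2+h^2}$, so that $\Sigma\setminus\pa\Sigma\subset B_{\varrho_0}$. A {\bf region} is a component of $B_{\varrho_0}\setminus\Sigma$ in the compact case, and of $\R^3\setminus\Sigma$ in the complete case. Let $U^+$, $U^0$ and $U^-$ be the regions lying above, between and below the two graphs $u_\pm$. They need not be distinct. The faces containing these graphs are the {\bf top} and {\bf bottom} faces.

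Call a face {\bf marked} if it contains a point lying over $E_1$. A marked face has $U^+$ on one side and $U^-$ on the other, while the top face has $U^+$ on one side and $U^0$ on the other. Hence
\begin{equation}\label{unmarked}
\mbox{the top face is unmarked if }U^0\ne U^-,
\end{equation}
and likewise the bottom face is unmarked if $U^0\ne U^+$.

Let $B=B_\varrho$ be a ball whose closure misses $\pa\Sigma$ and whose boundary meets $\Sigma$ transversally, at regular points. In the compact case we take $\varrho<\varrho_0$. Let $U=U^+\cap B$ and $d=\dist(\cdot,\Sigma)$, and for $\tau>0$ set
\[
\NN=\big\{\big(x,(x-p)/\tau\big):x\in\overline U,\ p\in\Sigma,\ |x-p|=d(x)=\tau\big\}\subset\R^3\times\mathbb S^2.
\]
The next lemma is proved in Appendix \ref{app}. Its constants do not depend on $\lambda$.

\begin{lem}\label{lem smooth}
Let $\beta'<\pi/3$ and let $\tau$ be small enough. Then the points $p$ in the definition of $\NN$ are regular, and distinct vectors of $\NN$ over the same $x$ make an angle greater than $\beta'$. For all large $\lambda$ there are a smooth open set $M$ and a function $\Psi$ satisfying {\rm(H1)}, such that:
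\begin{enumerate}
\item[(a)] $U\cap\{d\ge\tau+1/\lambda\}\subset M\subset U\cap\{d>\tau-C/\lambda\}$, and $\Psi=(\varrho^2-|x|^2)/4$ where $d\ge\tau+1/\lambda$;
\item[(b)] on $S=\pa M$ we have $4\nabla\Psi=-2x+\sum_iw_i\nu_i$, a sum of at most three terms with $w_i>0$, where $\dist((x,\nu_i),\NN)\to0$ uniformly as $\lambda\to\infty$, and $w=\sum_iw_i\ge\lambda(\varrho^2-|x|^2)$;
\item[(c)] the operator norm of $A_S$ is at most $H+C$;
\item[(d)] for each $C_1$, $\min\{\dist((x,n),\NN),\,w\}\to0$ uniformly on $\{H\le C_1\}$ as $\lambda\to\infty$.
\end{enumerate}
\end{lem}

Split $\NN=\NN^1\cup\NN^0$ according to whether $p$ lies on a marked face or not. Both sets are compact. Let $\NN^2=\{(x,-x/\varrho):x\in\pa B\}$.

\begin{lem}\label{lem mark}
Let $0<\beta<\pi/3$. Suppose that marked faces meet $\pa B$, if at all, at angles in $(\pi/3,2\pi/3)$. For $\tau$ small, and then $\lambda$ large, there is a smooth $\psi_0:S\to[-\beta,0]$ with $|\nabla\psi_0|<H$. It vanishes at distance more than $2\tau$ from the marked faces. It equals $-\beta$ wherever $(x,n)$ lies in a certain neighborhood of $\NN^1$ that does not depend on $\lambda$.
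\end{lem}

\begin{proof}
Fix $\beta'\in(\beta,\pi/3)$. Over each $x$, the vectors of $\NN^1$ make angles greater than $\beta'$ with those of $\NN^0\cup\NN^2$. By compactness, for large $L$ these two sets are at distance greater than $\beta'$ in the metric $L^2dx^2+g_{\mathbb S^2}$.

Truncate and smooth a multiple of the distance from $\NN^1$. This gives $\Xi:\R^3\times\mathbb S^2\to[-\beta,0]$ which equals $-\beta$ near $\NN^1$, is supported within distance $\beta'$ of $\NN^1$, and has Lipschitz constant $\kappa<1$. Put $\psi_0(x)=\Xi(x,n(x))$. The statement about its support holds if $L>\beta'/\tau$.

By (c), $|\nabla\psi_0|\le\kappa H+C$, which is less than $H$ unless $H\le C/(1-\kappa)$. At the remaining points, (d) and (b) show that $(x,n)$ is close to $\NN\cup\NN^2$, where $\Xi$ is locally constant.
\end{proof}

We now explain how the left side of \eqref{cap ineq} controls $\mm$. Let $E_k'\subset E_k$ be compact, for $k=0,1$. Suppose that Proposition \ref{prop cap} applies to $M$, with $\psi=\psi_0$ on $S\setminus K$. Suppose also that, for $y\in E_0'\cup E_1'$, the point $(y,\zeta_1)$ lies in $K$, the part of $\Sigma$ over $y$ lies below $\zeta_0$, and the relevant vertical segments stay in $B$. By these we mean the segment from $\zeta_1$ down to $\zeta_-$ if $y\in E_0'$, and from $\zeta_1$ down to $\Sigma$ if $y\in E_1'$. Then, for $\tau$ small and $\lambda$ large,
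\begin{equation}\label{lines}
|E_0'|+\sin^2\beta\,|E_1'|\le|D|+\sin^2\beta\,\big|\{\psi=-\beta\}\setminus\Om\big|.
\end{equation}
Indeed, over $y\in E_0'$ the segment lies in $M$ and runs from outside $W$ to $\overline W$, so it meets $D$. Over $y\in E_1'$, follow the segment downward to its first point $q\in S$. This point is within $O(\tau)$ of a transversal intersection with a marked face, and no other sheet is nearby. By (b), $(q,n(q))$ is close to $\NN^1$, so $\psi(q)=-\beta$. Either $q\notin\Om$, or the segment meets $D$. Since $\pp$ does not increase area, \eqref{lines} follows.

\section{Rigidity for spanning surfaces in a slab}\label{sec slab}

\begin{prop}\label{prop upper slab}
In the compact case, if $\Sigma$ spans its boundary, then
\[
\mm\le\pi R^2\big(1-(c^\pm)^2\big).
\]
\end{prop}

\begin{proof}
By reflection it suffices to treat $c=c^+$. Suppose that $U^0=U^\pm$. A path in this region from a pole of $B_{\varrho_0}$ to its equator can be closed up outside the ball. The resulting curve misses $\Sigma$, links $\Gamma^\pm$ once, and does not link the other circle. Hence $U^0\ne U^\pm$, and the top and bottom faces are unmarked.

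Regard $\alpha=\alpha^+$ as a function of the longitude $\vartheta$. Let $\gamma_*=\pi-\arctan(R/h)$ be the slope of $\pa B_{\varrho_0}$ along $\Gamma^+$. Then $\varrho_0\sin\gamma_*=R$, and \eqref{angle bound} says that $\max\alpha+\gamma_*<\pi$.

Fix compact sets $E_k'\subset E_k$ and numbers $0<t_1<\beta<\pi/3$. Take $\eps>0$ with $10\eps<t_1$ and $\max\alpha+\gamma_*+21\eps<\pi$. We then choose $\ell$, $\varrho_0-\varrho$, $\tau$ and $1/\lambda$ in this order, each positive and sufficiently small in terms of everything before it. Constants $C_0$ are independent of $\eps$ and of these four parameters.

\step{one} \emph{The hypotheses of Proposition \ref{prop cap}.} Let $M$, $\Psi$ and $\psi_0$ be given by Lemmas \ref{lem smooth} and \ref{lem mark}. Put
\[
\zeta_-=-h+\ell,\qquad\zeta_0=h-\ell,\qquad\zeta_1=h+2\ell,\qquad K=\overline M\cap\{z\ge\zeta_0\}.
\]
Since $U^+\ne U^0$, the set $S\cap\{z=\zeta_-\}$ is either empty or lies just below the bottom face. In the latter case $\gamma$ is close to $\pi-\alpha^->\pi/2$ there. This gives (H4).

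For the same reason, $S_K$ lies within $C_0\ell$ of $\Gamma^+$, on the upper side of the top face. By Lemma \ref{lem smooth}(b), $n$ is a nonnegative combination of two vectors. One is close to $-\sin\alpha\,e_r+\cos\alpha\,e_3$, and the other is close to $-\sin\gamma_*\,e_r+\cos\gamma_*\,e_3$. Hence, on $S_K$,
\[
\gamma<\gamma_*+\eps,\qquad n\cdot e_r\le-1/C_0.
\]
Moreover, $|\gamma-\alpha|<\eps/2$ near the level $\zeta_0$, and the same bound holds for the slopes of the vectors of $\NN$ over points near $S_K$. The bound on $n\cdot e_r$ shows that $S_K$ is a radial graph over $(\vartheta,z)$ with bounded gradient, so $|S_K|\le C_0\ell$. Also $\psi_0=0$ near $S\cap K$.

Choose a smooth function $\omega$ with $\omega=0$ on $(-\infty,\eps]$, with $0\le\omega'\le1-\eps$, and with $s_+-5\eps\le\omega(s)\le s_+$ for $s\le\pi$. Choose a smooth nonincreasing function $\sigma(z)$ with $\sigma=\pi/2$ for $z\le h+\ell$ and $\sigma(\zeta_1)=0$. Let $\psi=\psi_0$ on $S\setminus K$, and set
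\[
\psi=\omega(\gamma-\alpha)+\omega(\alpha-\sigma)\quad\mbox{on }S_K,\qquad b=\min(\max\alpha,\sigma)+10\eps.
\]
Extend $\psi$ smoothly and nonnegatively above $\zeta_1$. On $S_K$ we have
\begin{equation}\label{psi bounds}
\gamma-\min(\alpha,\sigma)-10\eps\le\psi\le\gamma_*+\eps-\min(\alpha,\sigma).
\end{equation}
Thus (H2) and (H3) hold.

\step{two} \emph{The integral in \eqref{cap ineq}.} First consider the part of $S_K$ where $d<\tau+1/\lambda$. There $\psi=\omega(\gamma-\alpha)$, so Lemma \ref{lem smooth}(c) gives $|\nabla\psi|\le(1-\eps)H+C$. At a point where $e>0$ we therefore have $H\le C/\eps$. We also have $\gamma\ge\alpha+\eps$ there, so $(x,n)$ stays away from $\NN$. By Lemma \ref{lem smooth}(d), $w\to0$ at such points as $\lambda\to\infty$. Consequently $e$ stays bounded at these points, and they converge to the curve $\pa B\cap\{d=\tau\}$. Their contribution to the integral tends to zero.

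The rest of $S_K$ lies on $\pa B$, where $|\nabla\Psi|=\varrho/2$. There
\[
e\le C_0+\varrho_0\,1_{\{\sigma<\alpha\}}|\nabla^S\sigma|.
\]
The term $C_0$ contributes at most $C_0\ell$. Where $\sigma<\alpha$ we have $b=\sigma+10\eps$. Since $|\gamma-\gamma_*|<\eps$ on this part of the sphere, \eqref{psi bounds} gives $|b+\psi-\gamma_*|\le11\eps$. It also gives $2b+\psi\le\sigma+\gamma_*+21\eps<\pi$. The function
\[
t\mapsto\sin t\,\sin(t+\psi)=\tfrac12\big(\cos\psi-\cos(2t+\psi)\big)
\]
is therefore increasing on $[0,b]$, and its maximum is at most $\sin\sigma\sin\gamma_*+C_0\eps$. The level sets of $\sigma$ involved here are circles of radius less than $R$. By the coarea formula, the remaining contribution is at most
\[
\varrho_0R\int_0^{2\pi}\!\!\int_0^{\alpha(\vartheta)}(\sin s\,\sin\gamma_*+C_0\eps)\,ds\,d\vartheta\le2\pi R^2(1-c)+C_0\eps.
\]

\step{three} We have $|K\cap\{z=\zeta_1\}|\le\pi R^2$, and the conditions for \eqref{lines} hold. Combine \eqref{lines} with \eqref{cap ineq}, and send the parameters to zero in reverse order, ending with $\eps$. This gives
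\[
|E_0'|+\sin^2\beta\,|E_1'|\le\pi R^2\Lambda(t_1)+2\pi R^2c(1-c).
\]
Finally let $t_1\to0$ and $\beta\to\pi/3$, and let $E_k'$ exhaust $E_k$. Since $\Lambda(0)=(1-c)^2$, the right side tends to $\pi R^2(1-c^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm slab}]
Suppose that $\Sigma$ is not a pair of disks. By Propositions \ref{prop upper slab} and \ref{prop lower},
\[
\max(c^+,c^-)^2\le1-\frac{\mm}{\pi R^2}\le\Big(\frac{c^++c^-}2\Big)^2.
\]
So $c^+=c^-$, and equality holds in \eqref{lower}. The mean value of the unit vector $(\cos\alpha^+,\sin\alpha^+)$ has length at most one. Hence $\FF^2\le4\pi^2R^2(1-(c^+)^2)=4\pi\mm$, and Proposition \ref{prop rigid} applies.
\end{proof}

\section{Global rigidity for surfaces with two regular ends}\label{sec global}

\begin{proof}[Proof of Theorem \ref{thm global}]
We may assume \eqref{ends} with $a>0$. The unbounded regions are $U^+$, $U^0$ and $U^-$, and by hypothesis they do not all coincide. After a reflection we may assume that $U^0\ne U^-$. By \eqref{unmarked}, the top face is unmarked. We claim that $\mm\le\pi a^2$.

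Fix compact sets $E_k'\subset E_k$, $\beta\in(0,\pi/3)$ and $\eps>0$. For large $\zeta$ put $r=e^{(\zeta-b_0)/a}$, $\zeta_1=\zeta$ and $\zeta_0=\zeta-1/\zeta$. By \eqref{ends}, on the part of the upper end between these heights,
\[
|y|=(1+o(1))\,r,\qquad|\nabla u_+|=(1+o(1))\,a/r\qquad\mbox{as }\zeta\to\infty.
\]
Take $B$ so large that it contains $\Sigma\cap\{|z|\le\zeta+1\}$ and that $\pa B$ meets both ends almost orthogonally. Let $M$, $\Psi$ and $\psi=\psi_0$ be given by Lemmas \ref{lem smooth} and \ref{lem mark}. Let $K$ be the part of $\overline M\cap\{z\ge\zeta_0\}$ lying above the upper end. Then $\psi=0$ near $S\cap K$, so (H2) holds and $e=0$. Condition (H3) holds with
\[
b\equiv(1+\eps)\,a/r,\qquad t_1=(1+2\eps)\,a/r.
\]

If $U^+\ne U^-$, then $E_0$ is empty, and we take $\zeta_-<-\varrho$. If $U^+=U^-$, then $U^+\ne U^0$, and we take $\zeta_-=-\zeta$. In this case $S\cap\{z=\zeta_-\}$ lies just below the lower end, where $\gamma$ is close to $\pi$. So (H4) holds in both cases.

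Now \eqref{lines} and \eqref{cap ineq}, with $c=1$, give
\[
|E_0'|+\sin^2\beta\,|E_1'|\le\sin^2t_1\,|K\cap\{z=\zeta\}|\le(1+2\eps)^2(1+o(1))\,\pi a^2.
\]
The claim follows on letting $\zeta\to\infty$, $\eps\to0$ and $\beta\to\pi/3$, and exhausting $E_k$.

By Proposition \ref{prop lower}, we conclude that $\mm=\pi a^2$. Thus equality holds in \eqref{lower}, and $\FF^2=4\pi\mm$. Proposition \ref{prop rigid} finishes the proof.
\end{proof}

\section{Further remarks and open questions}\label{sec questions}

The spanning and separation hypotheses serve to show that the outer faces are unmarked, and to place the lid and the floor of the container. The first use is the essential one. The factor $\frac34$ in the upper bound comes from the $60^\circ$ turn between a marked face and an unmarked one. If an outer face were itself marked, there would be no such turn to use.

\begin{ques}
Must a compact minimal Plateau surface bounded by $\Gamma^+\cup\Gamma^-$ span its boundary? Can the complement of a minimal Plateau surface with two regular ends have only one unbounded component?
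\end{ques}

The radii were assumed equal in two places. In Proposition \ref{prop lower} both circles lie over the boundary of the base. In Proposition \ref{prop upper slab} we need \eqref{angle bound}, which can fail on the smaller of two unequal circles. The following question, raised in \cite[Remark 1.3]{BM} for surfaces with a cell structure, is not settled here.

\begin{ques}
Is a minimal Plateau surface spanning two coaxial circles of different radii rotationally symmetric?
\end{ques}

Our argument ends with equality in the isoperimetric inequality, so it is specific to circles.

\begin{ques}
Is a minimal Plateau surface spanning a horizontal convex curve and a vertical translate of it symmetric about the middle plane?
\end{ques}

\appendix

\section{Rounding the edges of a region}\label{app}

\begin{proof}[Proof of Lemma \ref{lem smooth}]
\step{one} \emph{Nearest points.} Let $x_j\in\overline B$ with $d(x_j)=\tau_j\to0$. By the definition of a Plateau surface, a subsequence of $(\Sigma-x_j)/\tau_j$ converges to an isometric copy of a plane, $Y$ or $T$. The convergence is through diffeomorphisms tending to the identity in $C^1_{\rm loc}$. By elliptic estimates it is smooth away from the singular set of the limit.

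The origin lies in a convex component of the complement of the limit, whose dihedral angles are $120^\circ$. So it has at most three nearest points on the limit. They are regular points and nondegenerate minima of the distance, and their normals meet at $60^\circ$.

It follows that, for small $\tau$, each point of $\overline B\cap\{d=\tau\}$ has a neighborhood in which $d=\min_id_i$. Here there are at most three functions $d_i$, each of them the smooth distance from a piece of a face, and the angles between their gradients lie in $(\beta',\pi/2)$. Near $\pa B$ there is only one $d_i$, and by transversality $\nabla d_i$ is not parallel to $x$. This proves the first assertion of the lemma.

Fix such a $\tau$. By compactness there is $\kappa>0$ such that finitely many of these neighborhoods cover $\overline B\cap\{|d-\tau|\le\kappa\}$. We may also arrange that, in each of them, every local minimum of $p\mapsto|x-p|$ on $\Sigma$ with value less than $\tau+\kappa$ is one of those defining the $d_i(x)$.

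The distance from a minimal surface satisfies $\Delta d_i\le0$ and $\nabla^2d_i\,\nabla d_i=0$. Hence, for every plane $\Pi$,
\begin{equation}\label{dist}
\tr_\Pi\nabla^2d_i\le C\,|\nabla^\Pi d_i|^2.
\end{equation}

\step{two} \emph{The container.} Let $\phi(s)=\exp(-s-(1-s)^{-1})$ for $s<1$, and $\phi(s)=0$ for $s\ge1$. This function is smooth, and a direct computation gives $\phi''\ge-\phi'\ge\phi\ge0$. For $\lambda>1/\kappa$, define on $\overline U\cap\{d>\tau-\kappa\}$
\[
G=\sum_i\phi(\lambda(d_i-\tau)),\qquad\Psi=\tfrac14(\varrho^2-|x|^2-G),\qquad M=\{\Psi>0\},
\]
with $G=0$ where $d\ge\tau+1/\lambda$. By step one, $G$ is well defined and smooth. Since $\phi(s)\to\infty$ as $s\to-\infty$, (a) holds for large $\lambda$.

Put $w_i=-\lambda\phi'(\lambda(d_i-\tau))$ and $\nu_i=\nabla d_i$, and omit the indices with $w_i=0$. Then $4\nabla\Psi=-2x+\sum_iw_i\nu_i$. On $\{\Psi=0\}$ we have $\varrho^2-|x|^2=G\le w/\lambda$, and $|d_i-\tau|\le C/\lambda$ for the indices that remain. This gives (b).

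If $w$ is large, then $|\sum_iw_i\nu_i|\ge w/3$ dominates $2x$. If $w$ is bounded, then $x$ is close to $\pa B$, where there is at most one $\nu_i$ and it is not parallel to $x$. Hence, on $\{\Psi=0\}$,
\begin{equation}\label{grad}
C^{-1}(1+w)\le|\nabla\Psi|\le C(1+w).
\end{equation}
In particular $S=\{\Psi=0\}$ is smooth. Next,
\[
\nabla^2G=\sum_i\Big(\lambda^2\phi''(\lambda(d_i-\tau))\,\nu_i\otimes\nu_i-w_i\nabla^2d_i\Big)\ge-Cw\,I.
\]
With \eqref{grad} this gives $A_S\ge-C$, and hence (c). By \eqref{dist} and $\phi''\ge-\phi'$, for large $\lambda$ we have
\begin{equation}\label{trace}
-4\tr_\Pi\nabla^2\Psi\ge4+\frac\lambda2\sum_iw_i|\nabla^\Pi d_i|^2,
\end{equation}
which proves (H1).

\step{three} \emph{Proof of {\rm(d)}.} Let $\lambda\to\infty$, and consider points of $S$ at which $H\le C_1$ and $w$ is bounded away from zero. Choose $i$ with $w_i\ge w/3$. Since $|\nabla\Psi|H=-\tr_{TS}\nabla^2\Psi$, it follows from \eqref{grad} and \eqref{trace} that $\nabla^Sd_i\to0$.

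Suppose that $w$ stays bounded along a subsequence. Then the points approach $\pa B$, only the index $i$ occurs, and $\nabla^S\Psi=0$ shows that the tangential part of $x$ tends to zero as well. So $x$ and $\nu_i$ become parallel, contradicting transversality.

Thus $w\to\infty$. The vectors $\nu_j$ make acute angles with each other, so $n\cdot\nu_i>0$ for large $\lambda$. Therefore $n-\nu_i\to0$, and (d) follows from (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J.~Bernstein and F.~Maggi, \emph{Symmetry and rigidity of minimal surfaces with Plateau-like singularities}, Arch. Ration. Mech. Anal. 239 (2021), 1177--1210. Numbering refers to arXiv:2003.01784.

\bibitem{Bi} Y.~Bi, \emph{Minimal surfaces with density two at infinity}, arXiv:2611.08212.

\bibitem{Br} S.~Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. 235 (2024), 669--708.

\bibitem{DPM} G.~De Philippis and F.~Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015), 473--568.

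\bibitem{EK} M.~Eichmair and T.~Koerber, \emph{The Penrose inequality in extrinsic geometry}, arXiv:2411.02113.

\bibitem{HP} J.~Harrison and H.~Pugh, \emph{Existence and soap film regularity of solutions to Plateau's problem}, Adv. Calc. Var. 9 (2016), 357--394.

\bibitem{HHW} R.~Haslhofer, O.~Hershkovits and B.~White, \emph{Moving plane method for varifolds and applications}, arXiv:2003.01505.

\bibitem{KNS} D.~Kinderlehrer, L.~Nirenberg and J.~Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. 34 (1978), 86--119.

\bibitem{KY} D.~Ko and X.~Yao, \emph{Capillary minimal slicing and scalar curvature rigidity}, arXiv:2602.21071.

\bibitem{CLi} Caiyan Li, \emph{A horizon-free extrinsic Penrose inequality}, arXiv:2608.26565.

\bibitem{Li} Chao Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. 219 (2020), 1--37.

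\bibitem{Mag} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Mat} E.~Matinpour, \emph{Rigidity of minimal surfaces with $Y$-singularities and low Morse index in $\R^3$}, arXiv:2509.24154.

\bibitem{Sch} R.~Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.

\bibitem{Se} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{T76} J.~E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976), 489--539.

\bibitem{T77} J.~E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977), 323--357.

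\bibitem{W} H.~F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
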